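# The logic of subintervals is decidable over all linear orders, and undecidable with one variable over discrete orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcinkowski and Michaliszyn proved that the logic of subintervals, the fragment $D$ of the Halpern–Shoham logic, is undecidable over finite and over discrete orders. Its status over the class of all linear orders remained open. We prove that it is decidable there. This holds for proper and for strict subintervals, for both together, with nominals, and for superintervals. We also strengthen the undecidability theorem: a single propositional variable suffices, over every class of discrete orders of unbounded size.

## 1. Introduction

An *interval* of a linear order $X$ is a pair $[x,y]$ with $x\le y$. A *model* over $X$ assigns a set of intervals to each propositional variable. A *nominal* is a variable that must hold at exactly one interval.

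The language $\mathcal L$ has variables, nominals, Boolean connectives, and three modalities $\Diamond_{\rho,\rho'}$, where $(\rho,\rho')$ is $(<,<)$, $(\le,<)$ or $(<,\le)$:

$$[x,y]\models\Diamond_{\rho,\rho'}\psi\iff [x',y']\models\psi\ \text{ for some interval }[x',y']\text{ with }x\mathrel\rho x'\text{ and }y'\mathrel{\rho'}y .$$

Thus $\Diamond_{<,<}$ is the *strict* subinterval modality, given by Allen's relation "during" [6]. The *proper* subinterval modality used in [9] is

$$\langle D\rangle\psi=\Diamond_{\le,<}\psi\vee\Diamond_{<,\le}\psi .$$

A formula is satisfiable over a class of orders if it holds at some interval of some model over an order in the class. An order is *discrete* if each non-maximal element has an immediate successor and each non-minimal element has an immediate predecessor.

### Previous results

Marcinkowski and Michaliszyn proved undecidability over finite and over discrete orders. The preprint [9] was completed in [10], which also treats strict subintervals. Their reduction uses a number of variables that grows with the simulated machine.

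Over dense orders the logic is PSPACE-complete [3, 13]. Over finite orders it becomes decidable if the subinterval relation is made reflexive [12] or if valuations are homogeneous [1]. Over all linear orders, the logic of "overlaps" and the logic of "meets" with subintervals are undecidable [2].

The case of subintervals alone over all linear orders has remained open. Bozzelli, Molinari, Montanari, Peron and Sala [1] write: "The situation is still unknown over the class of all linear orders." I know of no later solution, and of no earlier one-variable undecidability result.

### New results

**Theorem 1.** Satisfiability of $\mathcal L$ over the class of all linear orders is decidable.

**Corollary 2.** Over the class of all linear orders, the logics of proper subintervals, strict subintervals, proper superintervals and strict superintervals are each decidable, whether or not point intervals $[x,x]$ are admitted.

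**Theorem 3.** Let $\mathcal K$ be any class of discrete orders with no finite bound on their sizes. Satisfiability over $\mathcal K$ is undecidable for formulas that use only $\langle D\rangle$ and one propositional variable.

Theorem 3 contains both main theorems of [9], and its number of variables is optimal. Theorem 1 shows that those theorems do not extend to the class of all linear orders. The proof of Theorem 1 gives an algorithm but no complexity bound.

To prove Theorem 1, we show that a formula is satisfiable exactly when it has a finite certificate. A certificate consists of finite labelled orders in which some points are "fat" and can be expanded indefinitely. To extract one from a model, we compactify the model and select witnesses in two passes (Lemma 7). The first pass moves right and produces a well-ordered set. The second moves left inside that set, and therefore terminates.

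Describing types by their requests is standard [1, 3]. The expansion of fat points is in the spirit of the shuffles of Läuchli and Leonard [8] and of Hirsch and Reynolds [7]. The proof of Theorem 3 adapts the "cloud" and the three-colour orientation of [9].

## 2. Certificates

Fix $\varphi\in\mathcal L$. Let $\Delta$ be the set of its subformulas of the form $\Diamond_{\rho,\rho'}\psi$.

### Types

A *type* is a truth assignment to the subformulas of $\varphi$ that respects the Boolean connectives. We identify it with the set of formulas it makes true. The *requests* and *offers* of a type $t$ are

$$R(t)=t\cap\Delta,\qquad O(t)=\{\Diamond_{\rho,\rho'}\psi\in\Delta:\psi\in t\}.$$

For a nonempty set $A$ of types, put

$$R(A)=\bigcup_{t\in A}R(t),\qquad O(A)=\bigcup_{t\in A}O(t),\qquad r(A)=\bigcap_{t\in A}R(t),$$

$$A^+=\{t\in A: R(A)\cup O(A)\subseteq R(t)\},\qquad A^-=\{t\in A:R(t)\cup O(t)\subseteq r(A)\}.$$

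Call $A$ *flat* if $R(A)\cup O(A)\subseteq r(A)$. In that case $A^+=A^-=A$. For any $A$, each of $A^+$ and $A^-$ is flat if it is nonempty.

### Diagrams

A *marked order* is a linear order in which each point is declared *thin* or *fat*. An interval is *thin* if both endpoints are thin, *fat* if both are fat, and *mixed* otherwise.

Write $x\lhd x'$ if $x<x'$, or if $x=x'$ and this point is fat. For $\alpha=\Diamond_{\rho,\rho'}\psi\in\Delta$, write

$$[x,y]\to_\alpha[x',y']\quad\text{if }x\mathrel\rho x'\text{ and }y'\mathrel{\rho'}y,\text{ where }<\text{ is read as }\lhd .$$

Then $I\to_\alpha J$ implies $J\subseteq I$. The converse holds when $I$ is fat.

Suppose each interval $I$ is labelled with a nonempty set $\Lambda(I)$ of types. An *$\alpha$-witness for $I$* is an interval $J$ with $I\to_\alpha J$ and $\alpha\in O(\Lambda(J))$. The labelled marked order is a *diagram* if it satisfies the following conditions.

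- **(D1)** Thin intervals have singleton labels. For each fat point $z$, the set $\Lambda([z,z])$ contains a type with no requests. For each fat interval $I$, the set $\Lambda(I)^+$ is nonempty, and so is $\Lambda(I)^-$ if the endpoints of $I$ differ.
- **(D2)** If $J$ is an $\alpha$-witness for $I$, then $\alpha\in r(\Lambda(I))$, except possibly when $J=I$ and $I$ is fat.

Any subset of a diagram, with the induced marks and labels, is a diagram.

We say that $\alpha$ is *met* at $I$ if $I$ has an $\alpha$-witness $J$ satisfying this proviso:

> If $J=I$, $I$ is fat, and $\alpha\in r(\Lambda(I))$, then $\Lambda(I)$ is flat.

A diagram is *complete* if, for every interval $I$, every $\alpha\in R(\Lambda(I))$ is met at $I$.

### Patches and certificates

Let $I=[z,w]$ be a fat interval of a diagram $S$, possibly with $z=w$, and let $t\in\Lambda_S(I)$. A *patch for $(I,t)$* is a finite diagram $N$ that admits a nondecreasing map $\pi:N\to\{z,w\}$ with the following properties. Here $\pi[u,v]$ means $[\pi u,\pi v]$.

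- **(P1)** $\Lambda_N(K)\subseteq\Lambda_S(\pi K)$ for every interval $K$ of $N$.
- **(P2)** Some thin $K$ with $\pi K=I$ has label $\{t\}$.
- **(P3)** For every $K$, each $\alpha\in R(\Lambda_N(K))$ is met at $K$ in $N$, except possibly when $\pi K=I$ and $\alpha\in r(\Lambda_S(I))$.

The *profile* of $I$ consists of the labels of $[z,z]$, $[z,w]$ and $[w,w]$, together with a bit saying whether $z=w$. There are finitely many profiles. Whether $N$ is a patch for $(I,t)$ depends only on $N$, $t$ and the profile of $I$.

Call a fat interval $I=[z,w]$ *trivial* if $z<w$ and its label is flat. A trivial interval has a patch for every $t\in\Lambda_S(I)$, consisting of two thin points $u<v$. Label $[u,v]$ with $t$, and label $[u,u]$ and $[v,v]$ with request-free types from $\Lambda_S([z,z])$ and $\Lambda_S([w,w])$. Condition (D2) is inherited from $S$, and all requests fall under the exception in (P3).

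Let $\mathcal C$ be a set of finite diagrams. A diagram is *$\mathcal C$-supported* if, for each of its nontrivial fat intervals $I$ and each $t\in\Lambda(I)$, some member of $\mathcal C$ is a patch for $(I,t)$.

A *certificate* for $\varphi$ is a finite set $\mathcal C$ of finite $\mathcal C$-supported diagrams, with a member $S_0$ such that:

1. $S_0$ is complete;
2. the type of some thin interval of $S_0$ contains $\varphi$;
3. each nominal of $\varphi$ is made true by a type in the label of exactly one interval of $S_0$, and that interval is thin.

It is decidable whether a given finite object is a certificate.

## 3. From a certificate to a model

**Lemma 4 (expansion).** Let $\mathcal C$ be a certificate and $S$ a finite, complete, $\mathcal C$-supported diagram with labelling $\Lambda$. Let $J$ be an interval of $S$ and $t\in\Lambda(J)$. There are a finite, complete, $\mathcal C$-supported diagram $S'$, with labelling $\Lambda'$, and a nondecreasing map $\pi:S'\to S$ such that:

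1. each thin point of $S$ has exactly one preimage, which is thin;
2. $\Lambda'(K)\subseteq\Lambda(\pi K)$ for every $K$;
3. some thin $K$ with $\pi K=J$ has label $\{t\}$.

*Proof.* If $J$ is thin, take $S'=S$. Otherwise choose a diagram $N$ and a map from $N$ to the fat endpoints of $J$, as follows.

- If $J$ is fat, let $N$ be a patch for $(J,t)$. Use the two-point patch if $J$ is trivial, and a member of $\mathcal C$ otherwise.
- If $J$ is mixed, with fat endpoint $z$, let $N$ be a single thin point labelled with a request-free type from $\Lambda([z,z])$.

For each fat point $z$ of $S$, let $N_z$ be the part of $N$ mapped to $z$, which may be empty. Form $S'$ by keeping the thin points and replacing **every** fat point $z$ by

$$z_0<N_z<z_2,$$

where $z_0$ and $z_2$ are fat and the points of $N$ keep their marks. Give $z_0$ *level* 0, the points of $N_z$ level 1, and $z_2$ level 2. Let $\pi$ be the natural projection.

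Let $K=[u,v]$ be an interval of $S'$ and let $I=\pi K$. If $I$ is fat and $u,v$ have levels $i,j$, put

$$\Lambda'(K)=\begin{cases}\Lambda(I)^+&\text{if }i<j,\\ \Lambda(I)^-&\text{if }i>j,\\ \Lambda(I)&\text{if }i=j\in\{0,2\},\\ \Lambda_N(K)&\text{if }i=j=1.\end{cases}$$

The case $i>j$ occurs only when the endpoints of $I$ differ, so these labels are nonempty.

If $I$ is not fat, put $\Lambda'(K)=\Lambda(I)$, with one exception. When $K$ is thin and $I$ is mixed, take a singleton subset of $\Lambda(I)$, choosing $\{t\}$ if $I=J$.

Properties 1–3 and (D1) are immediate.

*Support.* A fat interval of $S'$ whose endpoints have different levels is trivial. If both levels are 0, or both are 2, it has the same profile as its projection. If both are 1, then $N\in\mathcal C$ and the interval has the same profile as in $N$. Hence $S'$ is $\mathcal C$-supported.

*Condition (D2).* Let $K'=[u',v']$ be an $\alpha$-witness for $K=[u,v]$, and suppose they are not the same fat interval. The map $\pi$ preserves $\le$ and $\lhd$, so $\pi K'$ is an $\alpha$-witness for $I=\pi K$. Unless $\pi K'=I$ and $I$ is fat, (D2) in $S$ gives

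$$\alpha\in r(\Lambda(I))\subseteq r(\Lambda'(K)).$$

So suppose that $\pi K'=I$ is fat. The levels $i,j,i',j'$ of $u,v,u',v'$ satisfy $i\le i'$ and $j'\le j$. There are three cases.

- If $i<j$, then $\alpha\in O(\Lambda(I))\subseteq r(\Lambda(I)^+)=r(\Lambda'(K))$.
- If $i'>j'$, then $\alpha\in O(\Lambda(I)^-)\subseteq r(\Lambda(I))\subseteq r(\Lambda'(K))$.
- Otherwise $j\le i\le i'\le j'\le j$, so all four levels agree. They are not 0 or 2, since then $K=K'$ would be fat. So they are 1, and (D2) in $N$ applies.

*Completeness.* Let $\alpha\in R(\Lambda'(K))$ and $I=\pi K=[x,y]$. Let $I'=[x',y']$ be a witness showing that $\alpha$ is met at $I$ in $S$.

*Case 1: $I'$ and $I$ are not the same fat interval.* At most one of the equalities $x'=x$ and $y'=y$ holds at a fat point. Put $k=2$ if $x'=x$ is fat, and $k=0$ otherwise. Obtain $K'$ from $I'$ by replacing each fat endpoint $z$ by $z_k$.

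Since $z_0$ and $z_2$ are fat and are the first and last points over $z$, we have $K\to_\alpha K'$. Also $\Lambda'(K')=\Lambda(I')$, and $K'$ and $K$ are not the same fat interval. So $\alpha$ is met at $K$.

*Case 2: $I'=I$ is fat and $\alpha\in r(\Lambda(I))$.* Then $\Lambda(I)$ is flat by the proviso, and $x<y$ by (D1). The interval $K'=[x_2,y_0]$ satisfies $K\to_\alpha K'$ and has the flat label $\Lambda(I)^-=\Lambda(I)$. So $\alpha$ is met at $K$, even if $K'=K$.

*Case 3: $I'=I$ is fat and $\alpha\notin r(\Lambda(I))$.* Let $i,j$ be the levels of the endpoints of $K$. No type of $\Lambda(I)^-$ requests $\alpha$, so $i\le j$.

If $i=j=1$, then $N$ is a patch, since the one-point diagram has no requests. By (P3), $\alpha$ is met at $K$ in $N$, and hence in $S'$.

Otherwise choose $k\in\{0,2\}$ with $i\le k\le j$. Then $K'=[x_k,y_k]$ has label $\Lambda(I)$ and is an $\alpha$-witness for $K$. If $K'=K$, then $\alpha\notin r(\Lambda'(K))$, so the proviso holds. ∎

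**Proposition 5.** If $\varphi$ has a certificate, then $\varphi$ is satisfiable.

*Proof.* Starting from $S_0$, apply Lemma 4 repeatedly, identifying each thin point with its preimage. A thin interval keeps its type forever.

Suppose that a thin interval $I$ of the current diagram requests $\alpha$. By completeness it has an $\alpha$-witness $J$. Apply Lemma 4 to $J$ and a type in $\Lambda(J)$ that offers $\alpha$. The resulting thin interval $K$ over $J$ satisfies $I\to_\alpha K$, because the endpoints of $I$ are thin. Thus $I$ acquires a thin $\alpha$-witness. Each stage creates only finitely many pairs $(I,\alpha)$, so by keeping them in a queue we eventually treat every pair.

Let $X$ be the linear order of all thin points ever created. Make a variable true at an interval exactly when it belongs to the type of that interval. By properties 1 and 2 of Lemma 4, each nominal holds exactly once.

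By induction, a subformula of $\varphi$ holds at $I$ if and only if it belongs to the type of $I$. For a diamond, one direction uses the thin witnesses just provided. The other uses (D2) at a stage that contains both intervals involved. Hence $\varphi$ holds at some interval. ∎

## 4. From a model to a certificate

Fix a model over $X$ in which $\varphi$ holds at some interval. Each interval of $X$ has a type, namely the set of subformulas true at it.

### The compactified model

Consider each partition of $X$ into an initial segment $L$ and a final segment $L'$, either of which may be empty. Between them insert, in this order:

- a *left germ*, if $L$ is nonempty and has no maximum;
- a *right germ*, if $L'$ is nonempty and has no minimum.

Call the resulting order $\widehat X$. Declare the points of $X$ thin and the germs fat.

Every subset of $\widehat X$ has a supremum and an infimum, so $\widehat X$ is compact and Hausdorff in the order topology. The thin points are isolated and form a dense set. A left germ $z$ has a neighbourhood base of sets $(x,z]$ with $x<z$ thin. A right germ $z$ has a neighbourhood base of sets $[z,x)$ with $x>z$ thin.

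The intervals of $\widehat X$ form a closed subspace of $\widehat X^2$, in which the thin intervals are dense. Define

$$\Lambda(I)=\{t:\text{every neighbourhood of }I\text{ contains a thin interval of type }t\}.$$

There are finitely many types, so $\Lambda(I)\neq\emptyset$. For each $t$, the set $\{I:t\in\Lambda(I)\}$ is closed. We use three facts.

- **(T1)** Every $I$ has a neighbourhood in which all intervals $K$ satisfy $\Lambda(K)\subseteq\Lambda(I)$.
- **(T2)** For $\alpha\in\Delta$, the set $W_\alpha=\{J:\alpha\in O(\Lambda(J))\}$ is closed. It is the closure of the set of thin intervals that offer $\alpha$.
- **(T3)** If $W$ is a closed set of intervals, then so are
$$W^\uparrow=\{I:I\supseteq J\text{ for some }J\in W\}\quad\text{and}\quad\{I:I\to_\alpha J\text{ for some }J\in W\}.$$

The first two follow from the closedness just noted. For (T3), the relation $\lhd$ is closed, because it arises from $\le$ by deleting isolated pairs $(x,x)$. Both sets in (T3) are therefore projections of compact sets.

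**Lemma 6.** $(\widehat X,\Lambda)$ is a complete diagram.

*Proof.* *Condition (D2).* Let $J=[x',y']$ be an $\alpha$-witness for $I=[x,y]$, where $I$ and $J$ are not the same fat interval. It suffices to show that all thin intervals near $I$ satisfy $\alpha$.

If $x<x'$, or if $x=x'$ is thin, then the required relation between left endpoints holds between all thin points near $x$ and all thin points near $x'$. The same is true of right endpoints. If this applies to both coordinates, then any thin member of $W_\alpha$ close enough to $J$ is a witness for all thin intervals near $I$.

Otherwise exactly one coordinate is a shared germ. By symmetry, let it be $x=x'$.

- If $x$ is a right germ, fix a thin $[u',v']\in W_\alpha$ close to $J$. Then $x<u'$, so $[u',v']$ is a witness for all thin intervals near $I$.
- If $x$ is a left germ, every thin $[u,v]$ near $I$ has $u<x$. There is a thin $[u',v']\in W_\alpha$ close to $J$ with $u<u'$, and it is a witness for $[u,v]$.

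*Condition (D1).* Thin intervals are isolated, so their labels are singletons. For a germ $z$, the interval $[z,z]$ is a limit of thin intervals $[x,x]$, which have no requests. By (T1), $\Lambda([z,z])$ contains a request-free type.

For the remaining clauses we use the following consequence of the semantics:

$$\text{if thin }[u,v]\text{ and }[u',v']\text{ have types }t\text{ and }s,\text{ and }u<u'\le v'<v,\text{ then }R(s)\cup O(s)\subseteq R(t).\tag{1}$$

Let $I=[z,w]$ be fat, and take a neighbourhood $U\times V$ as in (T1). For each type in $\Lambda(I)$, choose a thin representative in $U\times V$. Since $z$ and $w$ are germs, we can avoid the least thin point of $U$ as a left endpoint and the greatest thin point of $V$ as a right endpoint, if these points exist. Then some thin interval in $U\times V$ extends all the representatives strictly on both sides. By (1), its type lies in $\Lambda(I)^+$.

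Now suppose $z<w$, and put

$$B=\{\alpha\in\Delta:\text{some }J\in W_\alpha\text{ satisfies }J\subsetneq I\}.$$

By (D2), $B\subseteq r(\Lambda(I))$. There are two cases.

(a) *$z$ is a left germ and $w$ is a right germ.* Given $s,t\in\Lambda(I)$, take a thin $[u,v]$ of type $t$ with $u<z$ and $w<v$. Then take a thin $[u',v']$ of type $s$ with $u<u'$ and $v'<v$. By (1), $\Lambda(I)$ is flat.

(b) *$z$ is a right germ or $w$ is a left germ.* Then $I$ is a limit of its proper subintervals. Let $W=\bigcup_{\alpha\notin B}W_\alpha$. The proper subintervals of $I$ lie outside the closed set $W^\uparrow$. By density, every neighbourhood of $I$ contains a thin interval outside $W^\uparrow$. The type $t$ of such an interval satisfies $R(t)\cup O(t)\subseteq B$, and by (T1) we may assume $t\in\Lambda(I)$. Hence $r(\Lambda(I))=B$ and $t\in\Lambda(I)^-$.

In both cases $\Lambda(I)^-\ne\emptyset$.

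*Completeness.* Let $\alpha\in R(\Lambda(I))$. Then $I$ lies in the closure of the set of thin intervals that have $\alpha$-witnesses. By (T2) and (T3), $I$ has an $\alpha$-witness.

The proviso needs checking only when $I$ is fat, $I$ is its own only $\alpha$-witness, and $\alpha\in r(\Lambda(I))$. Then the endpoints of $I$ differ by (D1), and $\alpha\notin B$. This excludes case (b), so $\Lambda(I)$ is flat. ∎

### Selecting finitely many points

**Lemma 7 (selection).** Every finite nonempty $F_0\subseteq\widehat X$ is contained in a finite $F\subseteq\widehat X$, with the same minimum and maximum, whose induced diagram is complete.

*Proof.* Throughout, for $\alpha=\Diamond_{\rho,\rho'}\psi$ we read $<$ in $\rho$ and $\rho'$ as $\lhd$.

*First pass.* For $x\in\widehat X$, consider the intervals $[x',y']\in W_\alpha$ with $x\mathrel\rho x'$. They form a compact set. If it is nonempty, let $\mathrm{first}_\alpha(x)$ be its member with least $y'$ and, subject to that, greatest $x'$. This choice has the following property.

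> **(2)** If $I=[x,y]$ has an $\alpha$-witness $J$, then $\mathrm{first}_\alpha(x)$ is an $\alpha$-witness for $I$. It equals $I$ only if $J=I$.

Let $H$ be the finite set of partial maps that send $x$ to the left or to the right endpoint of $\mathrm{first}_\alpha(x)$, for $\alpha\in\Delta$. Each $h\in H$ satisfies $h(x)\ge x$ on its domain.

Each $h\in H$ is also nondecreasing. When $x$ increases, the set of candidates shrinks, so the least right endpoint cannot decrease. If the old choice is still a candidate, it is chosen again. If it is not, its left endpoint is smaller than that of every remaining candidate.

Define a strictly increasing transfinite sequence in $\widehat X$. Start with $g_0=\min F_0$ and take suprema at limit stages. Let $g_{\xi+1}$ be the least element greater than $g_\xi$ in

$$F_0\cup\{h(g_\eta):h\in H,\ \eta\le\xi\},$$

and stop if this set has no element greater than $g_\xi$. The displayed set is well-ordered: nondecreasing images of well-ordered sets are well-ordered, and so are finite unions of them. Hence the definition makes sense. The sequence stops for cardinality reasons.

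Let $G$ be the set of its terms. It is well-ordered and contains the suprema of its nonempty subsets, so it is closed in $\widehat X$.

We claim that $G$ contains $F_0$ and is closed under $H$. Let $p\in F_0$, in which case put $\eta=0$, or let $p=h(g_\eta)$. In either case $g_\eta\le p$, and the last term of the sequence is at least $p$. If $p\notin G$, there is a least $\xi$ with $g_\xi>p$. Then $\xi>\eta$, and $\xi$ is not a limit because we took suprema. But then $p$ was a smaller candidate for $g_\xi$, a contradiction.

*Second pass.* For $y\in G$, consider the intervals $[x',y']\in W_\alpha$ with both endpoints in $G$ and $y'\mathrel{\rho'}y$. They form a compact set. If it is nonempty, let $\mathrm{last}_\alpha(y)$ be its member with greatest $x'$ and, subject to that, least $y'$. Symmetrically to (2), we have:

> **(3)** If $I=[x,y]$, with $y\in G$, has an $\alpha$-witness $J$ with endpoints in $G$, then $\mathrm{last}_\alpha(y)$ is an $\alpha$-witness for $I$. It equals $I$ only if $J=I$.

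Let $F_1\subseteq G$ be the closure of $F_0$ under the maps that send $y$ to an endpoint of some $\mathrm{last}_\alpha(y)$. These finitely many maps never increase their argument. So each point of $F_1$ is reached from $F_0$ by a strictly decreasing sequence of applications. These sequences form a finitely branching forest with finitely many roots. It has no infinite branch, since $G$ is well-ordered. By König's lemma, $F_1$ is finite.

Let $I=[x,y]$ have endpoints in $F_1$, and let $\alpha\in R(\Lambda(I))$. By Lemma 6, some witness $J$ shows that $\alpha$ is met at $I$ in $\widehat X$. The endpoints of $\mathrm{first}_\alpha(x)$ lie in $G$. By (2) and (3), $\mathrm{last}_\alpha(y)$ is an $\alpha$-witness for $I$, and it equals $I$ only if $J=I$. It therefore satisfies the proviso, and its endpoints lie in $F_1$.

Thus $F_1$ is complete. Witnesses for an interval are contained in it, so $F=\{x\in F_1:\min F_0\le x\le\max F_0\}$ is complete too. ∎

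**Lemma 8.** For every fat interval $I=[z,w]$ of $\widehat X$ and every $t\in\Lambda(I)$, some finite subset of $\widehat X$ is a patch for $(I,t)$.

*Proof.* Choose convex open neighbourhoods $U\ni z$ and $V\ni w$, equal if $z=w$ and disjoint otherwise. By (T1), we may assume that the labels of intervals in $U\times U$, $U\times V$ and $V\times V$ are subsets of $\Lambda([z,z])$, $\Lambda(I)$ and $\Lambda([w,w])$, respectively.

Consider the closed set

$$Z=\Big(\bigcup_{\alpha\notin r(\Lambda(I))}W_\alpha\Big)\setminus(U\times V).$$

By (D2), no proper subinterval of $I$ lies in $Z$. Neither does $I$ itself. So $I$ lies outside the closed set $Z^\uparrow$, and we can choose a thin interval $K_0\in(U\times V)\setminus Z^\uparrow$ of type $t$.

Apply Lemma 7 to the endpoints of $K_0$, obtaining $F$. Let $N=F\cap(U\cup V)$, and let $\pi$ send points of $U$ to $z$ and points of $V$ to $w$. Conditions (P1) and (P2) hold by construction.

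For (P3), let $K$ be an interval of $N$ and let $\alpha\in R(\Lambda(K))$. Take a witness $J$ showing that $\alpha$ is met at $K$ in $F$. If $K$ lies in $U\times U$ or $V\times V$, then so does $J$, by convexity. Otherwise $\pi K=I$, and we may assume $\alpha\notin r(\Lambda(I))$. Since $J\subseteq K_0$, we have $J\notin Z$, and hence $J\in U\times V$. In both cases $J$ is an interval of $N$. ∎

**Proposition 9.** If $\varphi$ is satisfiable, then $\varphi$ has a certificate.

*Proof.* Let $F_0$ consist of the endpoints of an interval satisfying $\varphi$ and of the intervals named by the nominals of $\varphi$. Let $S_0$ be the complete diagram given by Lemma 7. A type containing a nominal is realized by at most one thin interval, so it belongs to the label of no other interval of $\widehat X$.

There are finitely many pairs consisting of the profile of a fat interval $I$ of $\widehat X$ and a type in $\Lambda(I)$. For each pair, choose one patch by Lemma 8. Let $\mathcal C$ consist of these patches and $S_0$.

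Every member of $\mathcal C$ is a subset of $\widehat X$, so the profiles of its fat intervals all occur in $\widehat X$. Hence every member is $\mathcal C$-supported. ∎

## 5. Decidability

*Proof of Theorem 1.* By Propositions 5 and 9, the satisfiable formulas are recursively enumerable: search for a certificate.

Satisfiability of $\varphi$ is also equivalent to satisfiability of a computable first-order sentence. The sentence has a binary predicate for each variable and nominal. It says that $<$ is a linear order, that each nominal holds at exactly one interval, and that some interval satisfies $\varphi$. By Gödel's completeness theorem, the unsatisfiable formulas are recursively enumerable.

Running the two searches in parallel decides satisfiability. ∎

*Proof of Corollary 2.* The two subinterval logics are fragments of $\mathcal L$. To exclude point intervals, conjoin $\langle D\rangle\top$ to the formula and to the argument of each diamond.

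For superintervals, let $\varphi$ use only the converses of the three modalities. Take a fresh nominal $c$ and put $\theta=\Diamond_{<,<}c$. Define $\psi\mapsto\psi'$ recursively by replacing the converse of $\Diamond_{\rho,\rho'}$, applied to $\psi$, with $\Diamond_{\rho,\rho'}(\theta\wedge\psi')$. We claim that $\varphi$ and $\theta\wedge\varphi'$ are equisatisfiable.

Suppose $\varphi$ holds at $[x,y]$ over $X$. Its truth depends only on the pairs in $X_{\le x}\times X_{\ge y}$. Take disjoint reversed copies $P$ and $Q$ of these two orders, and form $P+\{*\}+Q$, with $c$ naming $[*,*]$. The intervals satisfying $\theta$ are exactly the pairs in $P\times Q$. Copy the valuation to them. Reversal turns each converse relation into the original relation, so $\theta\wedge\varphi'$ holds at the copy of $[x,y]$.

Conversely, suppose $\theta\wedge\varphi'$ holds at $[x,y]$ and $c$ names $[c_1,c_2]$. Concatenate the reverse of $[x,c_1)$ with the reverse of $(c_2,y]$, and copy the valuation. Then $\varphi$ holds at the copy of $[x,y]$, which is not a point interval. ∎

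## 6. One variable over discrete orders

In this section $\Diamond$ means $\langle D\rangle$. The *size* of an interval is its number of points. The formula

$$\mathrm{size}_k=\Diamond^{k-1}\top\wedge\neg\Diamond^k\top$$

holds exactly at the intervals of size $k$. An interval *contains $\psi$* if it satisfies $\psi\vee\Diamond\psi$.

### Machines

We use two-counter machines that attend to their counters alternately. A machine has a finite state set $Q$ with three distinct special states: a start state $s_0$ that is never re-entered, and absorbing states $\mathrm{acc}$ and $\mathrm{rej}$. It has maps

$$\mathrm{next}:Q\times\{0,1\}\to Q,\qquad\delta:Q\times\{0,1\}\to\{-1,0,1\},$$

with $\delta(s,0)\ge0$. Its computation is given by

$$c_0=c_1=0,\qquad z_n=\min(c_n,1),\qquad s_{n+1}=\mathrm{next}(s_n,z_n),\qquad c_{n+2}=c_n+\delta(s_n,z_n).$$

Any two-counter machine can be put in this form by inserting idle steps. Two-counter machines simulate Turing machines [11]. By the standard inseparability theorem for Turing machines (see [5]), no decidable set contains all accepting machines and no rejecting machine.

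For each machine $M$ we construct a formula with two properties:

- **(A)** If $M$ accepts, the formula has a finite model.
- **(B)** If the formula has a discrete model, then $M$ does not reject.

We first use one variable $q$ together with auxiliary variables that are read only at point intervals. We then eliminate the auxiliary variables.

### The formula

The *letters* are $\#$ and the triples $(i,s,z)\in\mathbb Z_4\times Q\times\{0,1\}$. We call $i$ the *phase* and $z$ the *flag*. The letter $\#$ has phase $3$. The permitted successions of letters are

$$\#\leadsto(0,s_0,0),\qquad (i,s,z)\leadsto(i+1,\mathrm{next}(s,z),z'),$$

where $z'=0$ if $s=s_0$, and $z'$ is arbitrary otherwise.

The auxiliary variables are $v_1,\dots,v_k$. The first two encode a *colour* in $\mathbb Z_3$: colours $0,1,2$ are $v_1\wedge v_2$, $\neg v_1\wedge v_2$ and $\neg v_1\wedge\neg v_2$. The others stand for the letters. Fix a multiple $m$ of $3$ with $m\ge\max(k,6)$, and put

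$$\sigma_n=(n\bmod 4,\ s_n,\ z_n),\qquad \ell_n=m+3c_n.$$

For a letter $\sigma=(i,s,z)$, let $e=3\max(-\delta(s,z),0)$ and $e'=3\max(\delta(s,z),0)$. Let $\mathrm{Rect}_\sigma$ say that the current interval contains:

- an interval of size $e+1$ all of whose points carry $\sigma$;
- an interval of size $e'+1$ all of whose points have phase $i+2$;
- no point of phase $i+3$.

Define

$$p_\sigma=\mathrm{Rect}_\sigma\wedge\Diamond(\mathrm{Rect}_\sigma\wedge q)\wedge\neg\Diamond\Diamond(\mathrm{Rect}_\sigma\wedge q).$$

In any model, no $p_\sigma$-interval properly contains another.

Call the interval of evaluation the *root*. The formula $\varphi_M$ says that the root has size at least 3, contains $\#$, contains a letter with state $\mathrm{acc}$, and contains no letter with state $\mathrm{rej}$. It also imposes the following conditions on the root and all its subintervals.

1. Every point has a colour and exactly one letter. Every interval of size 3 contains all three colours. If an interval of size 2 contains a point with colour $j$ and letter $\sigma$, and a point with colour $j+1$ and letter $\tau$, then $\sigma=\tau$ or $\sigma\leadsto\tau$.
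2. No interval of size $m+1$ consists entirely of $\#$, or entirely of one letter with flag 0. No interval of size at most $m+1+z$ contains the letter $(i,s,z)$ together with points of both phases $i-1$ and $i+1$.
3. $\mathrm{Rect}_\sigma\wedge\Diamond p_\sigma\to\Diamond(p_\sigma\wedge q)\wedge\Diamond(p_\sigma\wedge\neg q)$, for every $\sigma\ne\#$.
4. $\neg\mathrm{Rect}_\sigma\wedge\Diamond\mathrm{Rect}_\sigma\to\Diamond p_\sigma$, for every $\sigma\ne\#$.

All these conditions are expressible using "contains" and the size formulas. The variables $v_j$ are read only at point intervals, and $q$ only at other intervals.

### Proof of (A)

Suppose $s_T=\mathrm{acc}$. Take the word

$$\#^m\,\sigma_0^{\ell_0}\,\sigma_1^{\ell_1}\cdots\sigma_T^{\ell_T},$$

coloured $0,1,2,0,1,2,\dots$ from the left. Number its maximal constant *runs* $-1,0,\dots,T$.

The root conditions, condition 1 and the first half of condition 2 clearly hold. For the second half, an interval of size at most $m+2$ meets at most three runs. If it meets phases $i-1,i,i+1$, it contains a whole run $n$ of phase $i$ and a point on each side. Its size is then at least $\ell_n+2>m+1+z_n$.

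The intervals satisfying some $\mathrm{Rect}_\sigma$ form one rectangle for each $n$ with $0\le n\le T-2$, where $\sigma=\sigma_n$. The left endpoint ranges over the first $\ell_n-e$ points of run $n$. The right endpoint ranges over the last $\ell_{n+2}-e'$ points of run $n+2$. These two numbers are equal, say to $w$, and $w\ge2$. No interval of one rectangle contains an interval of another.

Let $x_0$ and $y_0$ be the least left and right endpoints in a rectangle. Its *diagonal* consists of the intervals $[x_0+j,y_0+j]$ for $0\le j<w$. They all have the same size $d$. Make $q$ true at all intervals of size $d-1$ in the rectangle, and at the diagonal intervals with even $j$. Do this for each rectangle, and make $q$ false elsewhere.

Within a rectangle, $p_\sigma$ now holds exactly on the diagonal. Each longer interval of the rectangle contains two consecutive diagonal intervals, which gives condition 3. An interval that fails $\mathrm{Rect}_\sigma$ but contains a member of the rectangle extends beyond run $n$ on the left or beyond run $n+2$ on the right. It therefore contains the first or the last diagonal interval, which gives condition 4.

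### Proof of (B)

Take a discrete model and a point of the root carrying $\#$. Let $Y$ be the set of points of the root at finite distance from it. By condition 1, the colours run cyclically along $Y$. Since $\Diamond$ is invariant under reversing the order, we may assume they increase to the right.

No letter leads to $\#$, so all points of $Y$ to the left of the chosen point carry $\#$. By condition 2 there are finitely many of them. By discreteness, $Y$ is either finite and equal to the whole root, or an initial segment of the root of order type $\omega$.

Number the runs of $Y$ by $-1,0,1,\dots$. Call a run *closed* if another run follows it. By condition 2, a closed run with flag 0 has length exactly $m$, and a closed run with flag 1 has length greater than $m$.

**Claim.** Every run $n\ge0$ has state $s_n$ and length at most $\ell_n$. If it is closed, it has letter $\sigma_n$ and length $\ell_n$.

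We use induction on $n$. All earlier runs are closed, so the state and phase are correct by condition 1. For $n=0,1$ the flag is 0, and condition 2 gives the claim.

Let $n\ge2$, $\sigma=\sigma_{n-2}$ and $p=p_\sigma$, and let $e,e'$ be the numbers attached to $\sigma$. If run $n$ has at most $e'$ points, it is not closed and the claim holds. So assume it has more.

The $\mathrm{Rect}_\sigma$-intervals within runs $n-2,n-1,n$ are the intervals

$$[x_0+a,\ y_0+b],\qquad 0\le a<w,\quad 0\le b<h.$$

Here $x_0$ is the first point of run $n-2$, $y_0$ is the $(e'+1)$-st point of run $n$, $w=\ell_{n-2}-e$, and run $n$ has length $h+e'$. At this stage $h$ may be infinite. Note that $w+e'=\ell_n$.

Condition 4 at $[x_0-1,y_0]$ yields a $p$-interval $[x,y_0]$ with $x\ge x_0$. If $x>x_0$, condition 3 at $[x_0,y_0]$ yields two distinct $p$-intervals with right endpoint $y_0$. They would be nested, which is impossible. So $[x_0,y_0]$ satisfies $p$.

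Next, suppose that $[x,y]$ in the rectangle satisfies $p$ and that $y+1$ lies in run $n$. By condition 3, $[x,y+1]$ contains another $p$-interval. It is not nested with $[x,y]$, so it has the form $[x',y+1]$ with $x'>x$. If $x'>x+1$, condition 3 at $[x'-1,y+1]$ yields a $p$-interval not nested with $[x',y+1]$. That interval has right endpoint at most $y$, so it lies properly inside $[x,y]$, which is impossible. Hence $[x+1,y+1]$ satisfies $p$.

Thus $[x_0+j,y_0+j]$ satisfies $p$ for every $j<h$. It follows that $h\le w$, so run $n$ has length at most $\ell_n$.

If run $n$ is closed, apply condition 4 at $[x_0+w-1,y_0+h]$. It yields a $p$-interval in the rectangle with left endpoint $x_0+w-1$. This interval is contained in the $p$-interval $[x_0+h-1,y_0+h-1]$, so the two are equal and $h=w$. Run $n$ therefore has length $\ell_n$, which forces its flag to be $z_n$. This proves the claim.

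If $Y$ is the whole root, some $s_n$ is $\mathrm{acc}$. If $Y$ is infinite, it has infinitely many runs, so every $s_n$ occurs in it and none is $\mathrm{rej}$. In either case $M$ does not reject.

### Eliminating the auxiliary variables

We let intervals of size $m$ play the role of points, and store the auxiliary variables in the values of $q$ at sizes up to $m$. Put $\mathrm{big}=\Diamond^{m-1}\top$. Define a translation that commutes with the Boolean connectives by

$$q^*=q,\qquad v_j^*=\text{“contains }q\wedge\mathrm{size}_{m+1-j}\text{”},\qquad(\Diamond\psi)^*=\Diamond(\mathrm{big}\wedge\psi^*).$$

The formula $\mathrm{big}\wedge\varphi_M^*$ has only the variable $q$.

Let $[a,b]$ have size at least $m$ in a discrete order. The map

$$[x,y]\longmapsto[x,y+m-1]$$

is an isomorphism, for inclusion, from the intervals contained in $[a,b-m+1]$ onto the intervals of size at least $m$ contained in $[a,b]$. Pulling back the truth values of $q$ and the $v_j^*$ turns a discrete model of $\mathrm{big}\wedge\varphi_M^*$ into a discrete model of $\varphi_M$. So (B) is preserved.

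For (A), take the finite model built above. In it, every maximal block of consecutive points satisfying $v_j$ has length at least $j$. Indeed, these blocks have length 1 for $v_1$, length 2 for $v_2$, and length at least $m\ge k$ for letters. Append $m-1$ points and define a new valuation of $q$:

- for $x<y$, give $[x,y+m-1]$ the old value of $q$ at $[x,y]$;
- for $1\le j\le k$, make $q$ true at $[u,u+m-j]$ exactly when $u-j+1,\dots,u$ are all old points satisfying $v_j$;
- make $q$ false elsewhere.

These clauses concern intervals of different sizes, so they do not conflict. The interval $[x,x+m-1]$ contains $[u,u+m-j]$ exactly when $u-j+1\le x\le u$. Hence it satisfies $v_j^*$ exactly when the old point $x$ satisfied $v_j$. Since $\varphi_M$ reads the $v_j$ only at points and $q$ only elsewhere, the new root satisfies $\mathrm{big}\wedge\varphi_M^*$.

*Proof of Theorem 3.* The orders in $\mathcal K$ contain intervals of every finite size, and truth at an interval depends only on it and its subintervals. So $\mathrm{big}\wedge\varphi_M^*$ is satisfiable over $\mathcal K$ if $M$ accepts, by (A), and unsatisfiable over $\mathcal K$ if $M$ rejects, by (B). A decision procedure would separate accepting from rejecting machines, which is impossible. ∎

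One variable is optimal. By induction on $d$, the truth of a variable-free $\langle D\rangle$-formula of modal depth at most $d$ at an interval $I$ of a discrete order depends only on $\min(|I|,d+1)$. Its satisfiability over $\mathcal K$ is therefore decided by testing the sizes $1,\dots,d+1$. For background on modal logics with few variables, see [4].
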